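\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HFp}{HF^+}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\T}{\mathcal T}
\newcommand{\str}{\operatorname{str}}
\newcommand{\CT}{\operatorname{CT}}

\title[Basepoints and Turaev's torsion]
{Basepoints and Turaev's torsion: the Euler characteristic of $\HFp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

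\begin{abstract}
Ozsv\'ath and Szab\'o proved that, in a non-torsion $\SpinC$ structure
$\s$, the group $\HFp(Y,\s)$ is finitely generated and its Euler
characteristic is Turaev's torsion. We give a short proof in which no
count of holomorphic disks is ever evaluated. We compare two basepoints
in one Heegaard diagram, representing $\s$ and $\s+k\,c_1(\s)$. Their
differentials are related by a change of variables, and this determines
the Euler characteristic modulo $k$. A cofactor expansion gives the
same answer for the torsion.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{OS1}, Ozsv\'ath and Szab\'o constructed the Floer homology
groups of a closed three-manifold. In the sequel \cite{OS2}, they showed
that one of these groups refines the torsion function
$\tau(Y,\cdot)\colon\SpinC(Y)\to\Z$ of Turaev \cite{Tu2}. Our purpose is
to give a simpler proof of that result, which is Theorem~1.2 of
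\cite{OS2}, in the precise form of Theorems~5.2 and~5.11 there.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:main}
Suppose that $Y$ is a closed, connected, oriented three-manifold with
$b_1(Y)>0$, and that $\s\in\SpinC(Y)$ has non-torsion first Chern class.
Then, for every orientation system, $\HFp(Y,\s)$ is a finitely generated
Abelian group, and
\[
\chi(\HFp(Y,\s))=\pm\tau(Y,\s).
\]
If $b_1(Y)=1$, the torsion is taken in the chamber which contains
$c_1(\s)$.
\end{theorem}

We work over $\Z$; the statement over any field follows by universal
coefficients.

The idea is to compare $\s$ with
\[
\s'=\s+k\,c_1(\s)
\]
for a large integer $k$. Both the Floer homology and the torsion vanish
at $\s'$. In Section~\ref{sec:prelim}, after recalling the definitions,
we choose a Heegaard diagram with two basepoints, for which the same
generators represent $\s$ and $\s'$. An arc between the basepoints gives
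a signed, weighted count $R\in\Z/k$ of these generators.

In Section~\ref{sec:euler}, we show that
\[
\chi(\HFp(Y,\s))\equiv\pm R\pmod k.
\]
Since $c_1(\s')=(2k+1)c_1(\s)$, the differential for $\s'$ is obtained
from the one for $\s$ by the substitution $U\mapsto U^{2k+1}$, a diagonal
change of basis, and division by $U^k$. The Euler characteristic is given
by a trace formula, and modulo $k$ only the change of basis affects it.

In Section~\ref{sec:torsion}, we expand a determinant to show that
\[
\tau(Y,\s')-\tau(Y,\s)\equiv\pm R\pmod k.
\]
Taking $k$ large then proves the theorem.

\subsection{Relationship with earlier work}

The proof in \cite[Section~5]{OS2} winds an attaching circle many times,
classifies the positive index one classes between the resulting
generators, and uses an area ordering to isolate a leading term of the
differential which counts thin bigons. The Euler characteristic of its
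kernel satisfies Turaev's defining relation up to a translation, which is
removed by an invariance argument and a calculation in $S^1\times S^2$.
Further modifications are needed when $b_1(Y)>1$. Ai and Ni
\cite[Section~3]{AN} follow the same method for twisted coefficients. The
only other route known to us passes through Seiberg--Witten theory
\cite{KLT,MT,Tu3}, and is much longer.

The present proof needs none of these steps, and treats all Betti numbers
together. Its Floer-theoretic input is the definition and invariance of
the groups, and the Maslov index of a periodic class, all from
\cite{OS1}. We assume no result of \cite{OS2}.

Several ingredients have precedents. Moving the basepoint while keeping
the generators is the idea behind \cite[Proposition~5.1]{OS2}, and
vanishing in distant $\SpinC$ structures is used to prove that a map is
an isomorphism in \cite[Lemma~10.8]{OS2}. Rescaling a formal variable to
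compare proportional twistings is a familiar device; see
\cite[Section~2.3]{AN}. The contraction built in Section~\ref{sec:euler}
expresses the vanishing of the $U$-completed $HF^\infty$, which is known
\cite[Section~2]{MO} but is obtained directly here. Lemma~\ref{lem:trace}
is an algebraic version of the classical index formula for Toeplitz
operators \cite{GK}. Reading generators as the terms of a determinant is
standard; see especially \cite{FJR}. What we believe to be new is the
comparison of $\s$ with $\s+k\,c_1(\s)$, followed by reduction modulo $k$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $Y$ and $\s$ are as in Theorem~\ref{thm:main}, and
$(\Sigma,\alphas,\betas)$ denotes a Heegaard diagram for $Y$ of genus
$g>2$, with oriented, transverse attaching circles. If oriented curves
$c,d\subset\Sigma$ cross at $q$, put $\epsilon_q(c,d)=1$ when $d$ passes
from the right of $c$ to its left, and $\epsilon_q(c,d)=-1$ otherwise.
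The sum of these signs is $c\cdot d$. For $p\in\alpha_i\cap\beta_j$ we
write $\epsilon(p)=\epsilon_p(\alpha_i,\beta_j)$. A generator
$\x\in\Ta\cap\Tb$ consists of points $x_i\in\alpha_i\cap\beta_{\sigma(i)}$
for some permutation $\sigma$, and its sign is
\[
\epsilon(\x)=\operatorname{sgn}(\sigma)\prod_i\epsilon(x_i).
\]
This sign defines the $\Z/2$ grading.

\subsection{The Floer complex}

We use the following facts from \cite{OS1}. In them, $z$ is any point of
$\Sigma$ off the attaching circles.

\begin{itemize}
\item[(F1)] (Section~2.) Each generator $\x$ determines a $\SpinC$
structure $\s_z(\x)$, and $\pi_2(\x,\y)$ is non-empty exactly when
$\s_z(\x)=\s_z(\y)$. A class $\phi\in\pi_2(\x,\y)$ has a domain, which is
a two-chain in $\Sigma$ with multiplicity $n_z(\phi)$ at $z$. The part
$\partial_\alpha\phi$ of its boundary lying in $\alphas$ is a one-chain
from $\x$ to $\y$. Both $n_z$ and the Maslov index $\mu$ are additive
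under juxtaposition, and $(-1)^{\mu(\phi)}=\epsilon(\x)\epsilon(\y)$.

\item[(F2)] (Lemma~3.3 and Theorem~4.9.) For $\phi\in\pi_2(\x,\x)$, let
$\mathcal H(\phi)\in H_2(Y;\Z)$ be obtained by capping off its domain;
this does not involve $z$. Then
\[
\mu(\phi)-2n_z(\phi)=\langle c_1(\s_z(\x)),\mathcal H(\phi)\rangle.
\]
The \emph{periodic domains} for $z$ are the two-chains with multiplicity
zero at $z$ which are bounded by sums of attaching circles. For any $\x$,
they are the domains of the classes in $\pi_2(\x,\x)$ with $n_z=0$.

\item[(F3)] (Section~3.) A generic path of almost-complex structures and
an orientation system assign an integer $\#\widehat{\mathcal M}(\phi)$ to
each class with $\mu(\phi)=1$. It vanishes unless the domain of $\phi$ is
non-negative. The same choices serve for every basepoint, since the
almost-complex structures are taken to be standard near a point of each
region.

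\item[(F4)] (Section~4 and Theorem~11.1.) The pointed diagram is
\emph{weakly admissible} for $\mathfrak t\in\SpinC(Y)$ if each non-zero
periodic domain on which $c_1(\mathfrak t)$ vanishes has multiplicities
of both signs. In that case, let $V$ be the free Abelian group on the
$\x$ with $\s_z(\x)=\mathfrak t$, and put
\[
\partial\x=\sum_{\y}\ \sum_{\{\phi\in\pi_2(\x,\y)\,\mid\,\mu(\phi)=1\}}
\#\widehat{\mathcal M}(\phi)\,U^{n_z(\phi)}\,\y.
\]
Each power of $U$ occurs in finitely many non-zero terms, so
$\partial=\sum_{n\ge0}\partial_nU^n$ is a power series of odd
endomorphisms of $V$. It satisfies $\partial^2=0$, and
\[
\HFa(Y,\mathfrak t)=H_*(V,\partial_0),\qquad
\HFp(Y,\mathfrak t)=H_*(V^+,\partial),
\]
where $V^+=V((U))/U\,V[[U]]$. (The usual generator $[\x,i]$ is
$U^{-i}\x$.) Any two weakly admissible pointed diagrams give the same
relatively graded groups, under a bijection between their classes of
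orientation systems.

\item[(F5)] (Remark~4.11 and Lemma~5.4.) There is a pointed diagram in
which every non-zero periodic domain has multiplicities of both signs.
\end{itemize}

The diagram in (F5) is weakly admissible for all $\SpinC$ structures and
has finitely many generators. As $c_1(\s)$ has infinite order, it follows
that for every orientation system,
\begin{equation}\label{eq:hatvanish}
\HFa(Y,\s+k\,c_1(\s))=0\qquad\text{for all large $k$}.
\end{equation}

\subsection{Turaev's torsion}

We recall the definition in a form suited to Heegaard diagrams. Write
$H=H_1(Y;\Z)$ multiplicatively. Take a Morse function compatible with the
diagram, with critical points $a_i$ and $b_j$ corresponding to $\alpha_i$
and $\beta_j$, and choose a path from a fixed point of $Y$ to each
critical point. These paths close up every upward flow line into a loop,
whose class in $H$ we call its \emph{label}. For $q\in\Sigma$, let $[q]$
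be the label of the flow line through $q$, and put $[\x]=\prod_i[x_i]$.

Two flow lines run from the minimum to $a_i$, one for each side of
$\alpha_i$. Let $u_i^+$ and $u_i^-$ be their labels, for the left and
right sides respectively. Define $v_j^\pm$ in the same way from the two
flow lines joining $b_j$ to the maximum, and set
\[
u_i=u_i^+-u_i^-,\qquad v_j=v_j^+-v_j^-\qquad\text{in }\Z[H].
\]
As a point approaches an attaching circle, its flow line converges to a
broken one. So pushing $q\in\alpha_i$ off $\alpha_i$ multiplies $[q]$ by
$u_i^\pm$, and pushing $q\in\beta_j$ off $\beta_j$ multiplies it by
$v_j^\pm$. Consequently, along a curve $c\subset\Sigma$ the label jumps by
\begin{equation}\label{eq:jump}
\begin{aligned}
&\epsilon_q(\alpha_i,c)\,u_i\,[q]&&\text{where $c$ crosses $\alpha_i$ at $q$},\\
&\epsilon_q(\beta_j,c)\,v_j\,[q]&&\text{where $c$ crosses $\beta_j$ at $q$},
\end{aligned}
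\end{equation}
and is otherwise constant. Here $c$ may be an attaching circle, or a
transverse curve avoiding the points $\alpha_i\cap\beta_j$.

Consider the matrix
\[
M_{ij}=\sum_{p\in\alpha_i\cap\beta_j}\epsilon(p)\,[p],
\]
and let $A_{ij}$ be its cofactors. The row $u=(u_i)$, the matrix $M$, and
the column $v=(v_j)$ are the differentials in the Morse complex of the
maximal Abelian cover of $Y$. In particular $uM=0$ and $Mv=0$, as one
also sees by summing \eqref{eq:jump} around the attaching circles.
Cramer's rule now gives $u_rv_sA_{ij}=u_iv_jA_{rs}$ for all indices.

Each of the families $u_i^+/u_i^-$ and $v_j^+/v_j^-$ generates $H$, so we
can choose $r,s$ for which $u_r^+/u_r^-$ and $v_s^+/v_s^-$ have infinite
order. Up to sign, the Reidemeister--Turaev torsion is the fraction
$\T=A_{rs}/(u_rv_s)$; see \cite[(4.1.a)]{Tu2}, or the summary in
\cite[Section~3.2]{Ni}. When $b_1(Y)>1$, it lies in $\Z[H]$ \cite{Tu2}.
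When $b_1(Y)=1$, we expand $1/u_r$ and $1/v_s$ as geometric series
towards one of the two ends of $H$; this is the choice of chamber. In
either case $\T=\sum_{w\in H}\T_w\,w$ is a formal sum with integer
coefficients, and
\begin{equation}\label{eq:cofactor}
A_{ij}=u_iv_j\,\T\qquad\text{for all $i,j$}.
\end{equation}

It remains to index the coefficients by $\SpinC$ structures. The
alternating sum of the chosen paths is an Euler chain in the sense of
\cite{Tu1}. Adding $w\in H$ to it gives an Euler chain which represents a
$\SpinC$ structure $\e(w)$. The map $\e\colon H\to\SpinC(Y)$ is a
bijection, affine with respect to Poincar\'e duality (up to a sign
convention), and
\begin{equation}\label{eq:dictionary}
\s_z(\x)=\e\big([\x][z]^{-1}\big),\qquad \tau(Y,\e(w))=\pm\T_w,
\end{equation}
with a sign independent of $w$. The first equation holds because
$\s_z(\x)$ is, by construction, represented by the Euler chain consisting
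of the flow lines through the $x_i$ minus the flow line through $z$. The
second is the definition of the torsion function. Under this dictionary,
\eqref{eq:cofactor} becomes the four-term relation by which $\tau$ is
specified in \cite[Section~5]{OS2}.

When $b_1(Y)=1$, the chamber containing $c_1(\s)$ is the expansion in
which $\tau$ has finite support among the $\SpinC$ structures whose Chern
class lies on the same side of zero as $c_1(\s)$. We use this expansion
from now on. Thus, for any $b_1(Y)>0$,
\begin{equation}\label{eq:tauvanish}
\tau(Y,\s+k\,c_1(\s))=0\qquad\text{for all large $k$}.
\end{equation}

\subsection{A second basepoint}\label{subsec:second}

Fix an integer $k\ge1$, and let $\s'=\s+k\,c_1(\s)$.

\begin{lemma}\label{lem:diagram}
There is a Heegaard diagram for $Y$ with basepoints $z,z'$, and an arc
$\lambda$ from $z$ to $z'$, such that:
\begin{enumerate}
\item every non-zero periodic domain for $z$ has multiplicities of both
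signs;
\item $\lambda$ misses $\betas$, and each $\alpha_i\cdot\lambda$ is
divisible by $k$;
\item $\e(w[z']^{-1})=\e(w[z]^{-1})+k\,c_1(\s)$ for all $w\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the pointed diagram from (F5). Define $\alpha_i^*\in H^2(Y;\Z)$
by $\e(w\,u_i^-/u_i^+)=\e(w)+\alpha_i^*$. These classes are dual to the
cores of the one-handles, so they generate, and we can write
$c_1(\s)=\sum_id_i\,\alpha_i^*$. Using curves dual to the $\alpha_i$,
choose a path $\lambda$ from $z$ to a nearby point $z'$ with
$\alpha_i\cdot\lambda=kd_i$ for all $i$. Make $\lambda$ embedded by
pushing its double points off the end $z'$, and transverse to the
attaching circles. Then, by finger moves, push the $\beta$-curves along
$\lambda$ and across $z'$. This gives (2).

The isotopy avoids $z$, and takes place in a thin neighborhood of
$\lambda$ which contains no entire region of the original diagram.
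Periodic domains keep their multiplicities outside this neighborhood, so
(1) still holds. Finally, following the label along $\lambda$ gives
$[z']=[z]\prod_i(u_i^+/u_i^-)^{kd_i}$, which is (3).
\end{proof}

We work in this diagram from now on. By (3) and \eqref{eq:dictionary}, a
single set $S$ of generators represents $\s$ with respect to $z$ and
$\s'$ with respect to $z'$. By (2), we can choose a locally constant
function
\[
\rho\colon(\alpha_1\cup\dots\cup\alpha_g)-\lambda\longrightarrow\Z/k
\]
which, as we traverse $\alpha_i$, jumps by $\epsilon_q(\alpha_i,\lambda)$
at each $q\in\alpha_i\cap\lambda$. Put
\[
\rho(\x)=\sum_i\rho(x_i),\qquad
R=\sum_{\x\in S}\epsilon(\x)\rho(\x)\in\Z/k.
\]

\section{The Euler characteristic modulo $k$}\label{sec:euler}

This section proves the first of our two congruences.

\begin{prop}\label{prop:floer}
Suppose that $\HFa(Y,\s')=0$ for every orientation system. Then
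$\HFp(Y,\s)$ is finitely generated, and
$\chi(\HFp(Y,\s))\equiv\pm R\pmod k$.
\end{prop}

We begin with a formula for the Euler characteristic, and then apply it
to the two basepoints.

\subsection{A trace formula}

Let $V$ be a $\Z/2$-graded free Abelian group of finite rank. The
supertrace $\str$ of an even endomorphism is its trace on the even part
minus its trace on the odd part. Recall that $\str(PQ)=-\str(QP)$ when
$P$ and $Q$ are odd. We write $\CT$ for the constant term of a Laurent
series, and $D=U\frac{d}{dU}$.

\begin{lemma}\label{lem:trace}
Let $\partial=\sum_{n\ge0}\partial_nU^n$ and $h=\sum_{n\ge-N}h_nU^n$ be
series of odd endomorphisms of $V$, with $\partial^2=0$ and
$\partial h+h\partial=1$. Then the homology of $V^+=V((U))/U\,V[[U]]$ is
finitely generated, and its Euler characteristic is
\[
\sum_{n\ge0}n\,\str(h_{-n}\partial_n)=\CT\str(h\cdot D\partial).
\]
\end{lemma}

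\begin{proof}
We may take $N\ge1$. Identify $V^+$ with $\bigoplus_{i\ge0}U^{-i}V$, and
let $\pi\colon V((U))\to V^+$ discard the positive powers of $U$. The
differential on $V^+$ is $\partial^+=\pi\partial$. Put $h^+=\pi h$. Since
$\pi\partial\pi=\pi\partial$, on $V^+$ we have
\[
\partial^+h^++h^+\partial^+=\pi\partial h+\pi h\pi\partial=1-K,
\qquad\text{where } K=\pi h(1-\pi)\partial.
\]
Thus $K$ is a chain map homotopic to the identity. Its image lies in the
finitely generated subcomplex $W=\bigoplus_{0\le i<N}U^{-i}V$. Hence
$H_*(V^+)$ is a retract of $H_*(W)$, and $K|_W$ induces an idempotent of
$H_*(W)$ whose image is isomorphic to $H_*(V^+)$. This proves finite
generation, and the Hopf trace formula over $\Q$ gives
$\chi(H_*(V^+))=\str(K|_W)$.

The diagonal block of $K$ on $U^{-i}V$ is
$\sum_{i<n\le N}h_{-n}\partial_n$. When we sum over $0\le i<N$, the term
$h_{-n}\partial_n$ occurs $n$ times.
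\end{proof}

\subsection{Comparing the basepoints}

Put $m=2k+1$, so that $c_1(\s')=m\,c_1(\s)$.

\begin{lemma}\label{lem:compare}
Suppose that $S$ is non-empty. Then $(\Sigma,\alphas,\betas,z')$ is weakly
admissible for $\s'$. Moreover, there is a function $f\colon S\to\Z$ such
that
\begin{equation}\label{eq:compare}
n_{z'}(\phi)=m\,n_z(\phi)-k\,\mu(\phi)+f(\x)-f(\y)
\end{equation}
for all $\x,\y\in S$ and $\phi\in\pi_2(\x,\y)$, and $f+\rho$ is constant
modulo $k$ on $S$.
\end{lemma}

\begin{proof}
Let $\x\in S$. Applying (F2) at both basepoints gives
$\mu-2n_{z'}=m(\mu-2n_z)$ on $\pi_2(\x,\x)$; that is,
\begin{equation}\label{eq:periodic}
n_{z'}=m\,n_z-k\,\mu\qquad\text{on }\pi_2(\x,\x).
\end{equation}
A periodic domain for $z'$ on which $c_1(\s')$ vanishes comes from a class
with $n_{z'}=\mu=0$. By \eqref{eq:periodic} it also has $n_z=0$, so weak
admissibility follows from Lemma~\ref{lem:diagram}(1).

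The quantity $n_{z'}-mn_z+k\mu$ is additive, and it vanishes on each
$\pi_2(\x,\x)$. Its value on $\pi_2(\x,\y)$ therefore depends only on $\x$
and $\y$, and has the form $f(\x)-f(\y)$. This is \eqref{eq:compare}.
Reducing modulo $k$, and recalling that $\lambda$ misses $\betas$, we get
\[
f(\x)-f(\y)\equiv n_{z'}(\phi)-n_z(\phi)
=\partial_\alpha\phi\cdot\lambda\equiv\rho(\y)-\rho(\x).\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:floer}.}
If $S$ is empty, then $\HFp(Y,\s)$ and $R$ both vanish. Otherwise, let $V$
be the free Abelian group on $S$. Let $\partial$ and $\partial'$ be the
series of (F4) for the basepoints $z$ and $z'$, formed with the same
integers $\#\widehat{\mathcal M}(\phi)$. Regard $f$ as a diagonal
endomorphism of $V$, and let $U^f$ send $\x$ to $U^{f(\x)}\x$. Only
classes with $\mu=1$ contribute to either differential, so
\eqref{eq:compare} says that the series $\delta(U)=\partial(U^m)$
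satisfies
\begin{equation}\label{eq:conjugate}
\delta=U^k\,U^f\,\partial'\,U^{-f}.
\end{equation}

We first construct a contraction of $\partial$. By hypothesis,
$(V,\partial'_0)$ is an acyclic complex of free Abelian groups. So
$\sum_{\x\in S}\epsilon(\x)=0$, and there is an odd endomorphism $\kappa$
with $\partial'_0\kappa+\kappa\partial'_0=1$. The power series
$\partial'\kappa+\kappa\partial'$ has constant term $1$ and commutes with
$\partial'$. Hence
\[
h'=\kappa\,(\partial'\kappa+\kappa\partial')^{-1}
\]
is a power series with $\partial'h'+h'\partial'=1$. By
\eqref{eq:conjugate}, the Laurent series
\[
\eta=U^{-k}\,U^f\,h'\,U^{-f}
\]
satisfies $\delta\eta+\eta\delta=1$. All exponents in $\delta$ are
multiples of $m$. Comparing the coefficients of the powers $U^{mn}$, we
see that $h=\sum_n\eta_{mn}U^n$ satisfies $\partial h+h\partial=1$.

Lemma~\ref{lem:trace} now shows that $\HFp(Y,\s)$ is finitely generated,
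and that its Euler characteristic $\chi$, for the grading $\epsilon$,
satisfies
\[
m\chi=\sum_{n\ge0}mn\,\str(\eta_{-mn}\partial_n)=\CT\str(\eta\cdot D\delta).
\]
Differentiating \eqref{eq:conjugate} gives
\[
D\delta=U^k\,U^f\big(k\,\partial'+D\partial'+f\partial'-\partial'f\big)U^{-f},
\]
and therefore
\[
m\chi=k\,\CT\str(h'\partial')+\CT\str(h'\cdot D\partial')
+\CT\str(h'f\partial'-h'\partial'f).
\]
The first term is a multiple of $k$. The second is zero, because $h'$ has
no negative powers of $U$ and $D\partial'$ is divisible by $U$. For the
third, note that
\[
\str(h'f\partial'-h'\partial'f)
=-\str\big((\partial'h'+h'\partial')f\big)=-\str f.
\]
Since $m\equiv1\pmod k$, we conclude that
\[
\chi\equiv-\sum_{\x\in S}\epsilon(\x)f(\x)
\equiv\sum_{\x\in S}\epsilon(\x)\rho(\x)=R\pmod k.
\]
The second congruence holds because $f+\rho$ is constant modulo $k$ and
$\sum_{\x\in S}\epsilon(\x)=0$.
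\qed

\section{Turaev's torsion modulo $k$}\label{sec:torsion}

The second congruence involves no Floer homology.

\begin{prop}\label{prop:torsion}
We have $\tau(Y,\s')-\tau(Y,\s)\equiv\pm R\pmod k$.
\end{prop}

\begin{proof}
We calculate with formal sums of elements of $H$ having coefficients in
$\Z/k$; these form a module over $(\Z/k)[H]$. Put
\[
L_{ij}=\sum_{p\in\alpha_i\cap\beta_j}\epsilon(p)\rho(p)\,[p].
\]
The sum of $\epsilon(\x)\rho(x_i)[\x]$ over all generators is the
determinant of $M$ with its $i$th row replaced by that of $L$. Expand
along this row, sum over $i$, and use \eqref{eq:cofactor} to obtain
\begin{equation}\label{eq:expand}
\sum_{\x\in\Ta\cap\Tb}\epsilon(\x)\rho(\x)\,[\x]
=\sum_{i,j}L_{ij}A_{ij}
=\Big(\sum_iu_i\sum_jL_{ij}v_j\Big)\T.
\end{equation}

The two sums in parentheses telescope. First follow the function
$q\mapsto\rho(q)[q]$ once around $\alpha_i$. By \eqref{eq:jump}, it jumps
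by $-\epsilon(p)\rho(p)v_j[p]$ at $p\in\alpha_i\cap\beta_j$. By the
definition of $\rho$, it jumps by $\epsilon_q(\alpha_i,\lambda)[q]$ at
$q\in\alpha_i\cap\lambda$. The jumps add up to zero, so
\[
\sum_jL_{ij}v_j=\sum_{q\in\alpha_i\cap\lambda}\epsilon_q(\alpha_i,\lambda)\,[q].
\]
Next follow the label along $\lambda$, which misses $\betas$. By
\eqref{eq:jump} again,
\[
\sum_iu_i\sum_{q\in\alpha_i\cap\lambda}\epsilon_q(\alpha_i,\lambda)\,[q]=[z']-[z].
\]
Thus \eqref{eq:expand} reads
\[
\sum_{\x\in\Ta\cap\Tb}\epsilon(\x)\rho(\x)\,[\x]=\big([z']-[z]\big)\,\T.
\]

Let $w\in H$ be the element with $\e(w[z]^{-1})=\s$. Then
$\e(w[z']^{-1})=\s'$ by Lemma~\ref{lem:diagram}(3), and $S$ consists of
the generators with $[\x]=w$. The coefficient of $w$ on the left is $R$.
By \eqref{eq:dictionary}, its coefficient on the right is
$\pm(\tau(Y,\s')-\tau(Y,\s))$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
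For all large $k$, Equations~\eqref{eq:hatvanish} and
\eqref{eq:tauvanish} give $\HFa(Y,\s')=0$ and $\tau(Y,\s')=0$.
Propositions~\ref{prop:floer} and~\ref{prop:torsion} then show that
$\HFp(Y,\s)$ is finitely generated, and that
\[
\chi(\HFp(Y,\s))\equiv\pm\tau(Y,\s)\pmod k.
\]
Up to sign, neither side depends on $k$. Choosing $k$ greater than
$|\chi(\HFp(Y,\s))|+|\tau(Y,\s)|$ turns the congruence into an equality.
\qed

\end{document}
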